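\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\parte}[1]{\par\smallskip\noindent{\rm#1)}\,\,}
\newcommand{\nero}{\par\smallskip\noindent$\bullet\quad$}
\newcommand{\bd}{\partial}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\G}{{\mathcal G}}

\title{Maximal fluxes and lower bounds for the Laplacian with zero magnetic field in arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the magnetic Neumann Laplacian of a closed potential on a planar domain with any number of holes, of any shape. We prove that one potential, with flux $\pm\frac13$ around each hole, dominates all the others: after a change of gauge, their quadratic forms, hence all their eigenvalues, are at most $73$ times larger. We also show that the largest ground state energy, over all fluxes, agrees within a factor $58$ with the least first eigenvalue of a simply connected subdomain, and that half-integer fluxes achieve it up to an absolute constant. This extends to any connectivity, up to a constant, a theorem of Helffer, Hoffmann-Ostenhof, Hoffmann-Ostenhof and Owen on domains with one hole. As a consequence, the Hardy and inradius inequalities of simply connected domains hold on every planar domain, with absolute constants, for suitable Aharonov-Bohm fluxes. The proofs rest on the partition into annuli given by a Jenkins-Strebel differential.
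\end{abstract}

\noindent{\it Classification AMS}: 58J50, 35P15, 30F30\\
{\it Keywords}: Magnetic Laplacian, Aharonov-Bohm effect, lowest eigenvalue, Hardy inequality, quadratic differentials

\section{Introduction}

\subsection{Definitions and state of the art}

Let $\Omega\subset\R^2=\C$ be a bounded connected open set with smooth boundary and $n\geq1$ holes. A {\it closed potential} is a smooth real one-form $A$ on $\bar\Omega$ with $dA=0$. For a complex function $u$ we set
$$
\nabla^Au=du-iuA,\qquad q_A(u)=\int_\Omega\abs{\nabla^Au}^2 .
$$
The form $q_A$ on $H^1(\Omega)$ defines the magnetic Laplacian with Neumann conditions, with eigenvalues $\lambda_1(\Omega,A)\leq\lambda_2(\Omega,A)\leq\dots$. By gauge invariance these depend only on the {\it fluxes}
$$
\Phi^A_c=\frac1{2\pi}\oint_cA
$$
along closed curves $c$, taken modulo $\Z$. Closed potentials thus form an $n$-dimensional torus, and $\lambda_1$ vanishes only at its origin (\cite{Sh}, \cite{HHHO}).

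There is an upper bound which holds on the whole torus. For an open set $D\subset\Omega$, let $\nu_1(D)$ be the infimum of $\int\abs{\nabla f}^2/\int f^2$ over the real functions $f\in H^1(\Omega)$ whose support in $\Omega$ is contained in $D$. This is the first eigenvalue of $D$ with Dirichlet conditions inside $\Omega$ and Neumann conditions on $\bd\Omega$. Define
$$
\Lambda(\Omega)=\inf\{\nu_1(D): D\subset\Omega\ \text{open and simply connected}\}.
$$
On a simply connected set $A=d\phi$ is exact, and the test functions $fe^{i\phi}$ give
\begin{equation}\label{excision}
\lambda_1(\Omega,A)\leq\Lambda(\Omega).
\end{equation}
Colbois and Savo use this inequality to construct small eigenvalues in \cite{CS1} and \cite{CS2}, and they derive upper bounds from cuts of the domain in \cite{CS3}. For isoperimetric upper bounds see \cite{CPS} and \cite{MPS}.

The lower bounds of \cite{CS1} and \cite{CS2} concern cylinders, and domains whose boundary curves are all convex. In \cite{CS2} the domain is partitioned into annuli by means of distance functions, and the estimates involve a power of the ratio between the minimal and the maximal width. They do not decide whether \eqref{excision} is the only obstruction to a large ground state energy.

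For one hole this is settled by Helffer, Hoffmann-Ostenhof, Hoffmann-Ostenhof and Owen \cite{HHHO}: the first eigenvalue is largest at flux $\frac12$, where it equals $\Lambda(\Omega)$. With several holes, flux $\frac12$ around each of them can be a very poor choice. Remove from the unit disk two disks of radius $\epsilon$ centered at $(\pm2\epsilon,0)$. The fluxes $(\frac12,\frac12)$ cancel on the circles enclosing both holes, and a logarithmic cut-off gives $\lambda_1=O(1/\abs{\log\epsilon})$. For the fluxes $(\frac12,0)$ there is no such cancellation, and $\lambda_1$ stays away from zero. In general each of the $2^n-1$ groups of holes carries a flux, and when $n$ is large these cannot all be far from the integers.

\nero In this paper we show that at most $2n-1$ groups of holes need to be controlled. This determines the best fluxes and the largest possible eigenvalues, up to constants which depend neither on the geometry of $\Omega$ nor on $n$.

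\subsection{A maximal potential}

Here is the main result.

\begin{theorem}\label{maximal}
Let $\Omega$ be a planar domain with $n\geq1$ holes. There is a closed potential $A^*$, with flux $\frac13$ or $-\frac13$ around each hole, with the following properties.

\parte a For every closed potential $A$ there is a Lipschitz function $g$ with $\abs g=1$ such that $q_A(gu)\leq73\,q_{A^*}(u)$ for all $u\in H^1(\Omega)$. In particular
\begin{equation}\label{domination}
\lambda_k(\Omega,A)\leq73\,\lambda_k(\Omega,A^*)\qquad\text{for all }k\geq1.
\end{equation}

\parte b The Neumann eigenvalues of any flat Hermitian vector bundle $E$ of rank $r$ over $\bar\Omega$ satisfy $\lambda_{rk}(E)\leq73\,\lambda_k(\Omega,A^*)$.

\parte c There is a holomorphic function $\varphi$ on $\Omega$ such that the Neumann eigenvalues $\mu_k$ of the form $\int_\Omega(\abs{\nabla u}^2+\abs\varphi\abs u^2)$ satisfy, for all $k$:
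$$
\frac{\mu_k}{73}\leq\lambda_k(\Omega,A^*)\leq\sup_A\lambda_k(\Omega,A)\leq248\,\mu_k.
$$
\end{theorem}

The choice of $A^*$ and of $\varphi\,dz^2$ involves only the conformal structure of $\Omega$. Since a) compares the forms themselves and $\abs{gu}=\abs u$, the {\it same} potential $A^*$ remains maximal if we add a non-negative electric potential, impose Dirichlet conditions on part of the boundary, introduce a mass density, or pass to the Steklov problem. In particular \eqref{domination} holds on every compact Riemannian surface of genus zero with boundary.

\subsection{A lower bound for multiply connected domains}

The next theorem is a converse to \eqref{excision}.

\begin{theorem}\label{lower}
Let $\Omega$ be a planar domain with $n\geq1$ holes. There are disjoint simple closed curves $c_1,\dots,c_m$ in $\Omega$, with $m\leq2n-1$, for which the following holds.

\parte a If $A$ is any closed potential and $\gamma=\min_jd(\Phi^A_{c_j},\Z)$, then
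$$
\lambda_1(\Omega,A)\geq\frac{4\gamma^2}{25+4\gamma^2}\,\Lambda(\Omega),
\qquad
\lambda_k(\Omega,A)\geq\frac{\gamma^2}9\sup_{A'}\lambda_k(\Omega,A')\quad\text{for all }k.
$$

\parte b For $A=A^*$ one has $\gamma=\frac13$. Therefore
\begin{equation}\label{twosided}
\frac4{229}\,\Lambda(\Omega)\leq\lambda_1(\Omega,A^*)\leq\sup_A\lambda_1(\Omega,A)\leq\Lambda(\Omega).
\end{equation}
\end{theorem}

As in \cite{CS2}, the lower bound is the square of a distance to the integers times a geometric factor. Here the fluxes are taken along the curves $c_j$, which may enclose several holes. In exchange no convexity is required, and by \eqref{excision} the geometric factor is the largest possible, up to a constant, on every single domain.

A simply connected subdomain lifts to the universal cover, so $\Lambda(\Omega)$ is at least the bottom of the spectrum of that cover. Hence \eqref{twosided} also gives a planar analogue, with the loss of a constant, of the theorem of Marcus, Spielman and Srivastava on signings of graphs \cite{MSS}.

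Theorem \ref{lower} holds with any mass density as well. In that generality $\frac4{229}$ cannot be replaced by a number larger than $\frac49$, and all half-integer fluxes may fail by an arbitrarily large factor (Section \ref{example}). For the Euclidean area this failure does not occur.

\begin{theorem}\label{half}
There is an absolute constant $c>0$ such that every planar domain $\Omega$ with $n\geq1$ holes admits a closed potential $A$, with flux $0$ or $\frac12$ around each hole, for which
$$
\lambda_1(\Omega,A)\geq c\,\Lambda(\Omega).
$$
\end{theorem}

We do not know the best constants in these theorems, nor whether Theorem \ref{maximal}a holds with an absolute constant on surfaces of arbitrary genus.

\subsection{Aharonov-Bohm operators and arbitrary domains}

Because the constants are absolute, the holes may shrink to points or become infinite in number. On a domain punctured at a finite set of poles, we define $\lambda_k$ and $\Lambda$ using test functions which vanish near the poles. On an arbitrary open set, $\lambda^D_k$ denotes the $k$-th min-max value over compactly supported functions.

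\begin{theorem}\label{general}
\parte a Let $\Omega$ be a smooth bounded domain and $\mathcal P\subset\Omega$ a non-empty finite set. Then \eqref{domination} and \eqref{twosided} hold on $\Omega\setminus\mathcal P$, for a potential $A^*$ with flux $\pm\frac13$ around each pole and each hole.

\parte b Let $\Omega\neq\R^2$ be any connected open set. There is a smooth closed one-form $A^*$ on $\Omega$, with all fluxes in $\frac13\Z$, such that $\lambda_k^D(\Omega,A)\leq73\,\lambda_k^D(\Omega,A^*)$ for all closed $A$ and all $k$, and
\begin{equation}\label{ancona}
\int_\Omega\abs{\nabla^{A^*}u}^2\geq\frac1{916}\int_\Omega\frac{\abs u^2}{d(\cdot,\bd\Omega)^2}\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
If $\Omega$ has finite inradius $r$, then, with $j_0$ the first zero of the Bessel function $J_0$:
\begin{equation}\label{inradius}
\frac1{229\,r^2}\leq\lambda_1^D(\Omega,A^*)\leq\sup_A\lambda_1^D(\Omega,A)\leq\frac{j_0^2}{r^2}.
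\end{equation}
\end{theorem}

Without a potential, inequalities of this type hold on simply connected domains (\cite{An}, \cite{Ma}, \cite{Ha}), but no constant works for all domains; see \cite{Cr} for the dependence of the inradius bound on the connectivity. For the plane minus one point, a magnetic Hardy inequality was found by Laptev and Weidl \cite{LW}. For finitely many poles with prescribed fluxes, Balinsky \cite{Ba} obtained a weight defined through the level curves of an analytic function; see \cite{FK} and \cite{KR} for recent results on other fields. Inequality \eqref{ancona} shows that, once the signs of the fluxes are well chosen, the inverse square of the distance to the nearest pole is a Hardy weight, uniformly in the number and the position of the poles.

\smallskip

Theorems \ref{maximal} to \ref{general} are proved in Sections \ref{secmaximal} to \ref{secgeneral}, in this order.

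\section{Proof of Theorem \ref{maximal}}\label{secmaximal}

Like \cite{CS2}, we partition $\Omega$ into annuli. We choose them so that the sum of their conformal moduli is as large as possible. The partition defines a weight $W$ which plays two roles: it is a Hardy weight for $A^*$, and every closed potential is gauge equivalent to one bounded by $5\pi\sqrt W$. We state the lemmas in Sections \ref{simple} and \ref{preparatory} and deduce the theorem in Section \ref{deduce}. The two geometric lemmas are proved in Sections \ref{partitionproof} and \ref{graphproof}.

\subsection{A simple lemma}\label{simple}

An annulus $R\subset\Omega$ of {\it modulus} $h$ has conformal coordinates $(x,y)\in(\R/\Z)\times(0,h)$. We call the curves $y={\rm const}$ its {\it circles}, and the circle $y=h/2$ its {\it core}. We measure $y$ from the outer end of $R$. Let $W$ be the density of $dx\,dy$ with respect to the Euclidean area. The following inequality underlies \cite{LW} and \cite{CS1}.

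\begin{lemma}\label{ring}
If $c$ is the core of $R$ and $A$ is closed, then for all $u\in H^1(\Omega)$:
$$
\int_R\abs{\nabla^Au}^2\geq4\pi^2d(\Phi^A_c,\Z)^2\int_RW\abs u^2.
$$
\end{lemma}

\begin{proof}
The left side is conformally invariant, so it is at least $\iint\abs{\nabla^A_{\bd_x}u}^2dx\,dy$. All circles have the same flux $\Phi$, and on each of them the magnetic Laplacian has eigenvalues $4\pi^2(k-\Phi)^2$, $k\in\Z$. It remains to integrate in $y$.
\end{proof}

\subsection{Preparatory results}\label{preparatory}

A {\it system} is a finite family of disjoint simple closed curves in $\Omega$ which are non-contractible and pairwise non-homotopic. A system has at most $2n-1$ members. Our graphs are finite metric graphs, possibly with loops and multiple edges. A {\it cycle} is a simple closed curve in a graph, and the {\it girth} is the least length of a cycle.

\begin{lemma}\label{partition}
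There are disjoint annuli $R_1,\dots,R_m\subset\Omega$, whose cores $c_1,\dots,c_m$ form a system, with the following properties.

\parte a They cover $\Omega$ up to a null set. On each of them $W=\abs\varphi$, for one and the same holomorphic function $\varphi$, continuous on $\bar\Omega$.

\parte b There are a planar graph $\G$ of girth at least $1$ and a Lipschitz homotopy equivalence $\Pi:\bar\Omega\to\G$. On each $R_j$, the point $\Pi(x,y)$ is independent of $y$ and travels along a cycle at unit speed.
\end{lemma}

Part b) implies that, for a Lipschitz function $\eta$ on $\G$, we have almost everywhere
\begin{equation}\label{pullback}
\abs{\nabla(\eta\circ\Pi)}^2=(\abs{\eta'}^2\circ\Pi)\,W.
\end{equation}

\begin{lemma}\label{graph}
Let $\G$ be a planar graph of girth at least $1$.

\parte a Every flat Hermitian bundle over $\G$ has a Lipschitz orthonormal frame $F$ whose covariant derivative has operator norm at most $5\pi$.

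\parte b There are Lipschitz functions $\eta_1,\dots,\eta_N\geq0$ on $\G$ such that
$$
\sum_i\eta_i^2=1,\qquad\sum_i\abs{\eta_i'}^2\leq25\pi^2,
$$
and none of the sets $\{\eta_i>0\}$ contains a cycle.
\end{lemma}

The last lemma selects the signs. It is the familiar nowhere-zero $3$-flow on a trivalent tree.

\begin{lemma}\label{signs}
Given any system, there is a closed potential $A^*$ with flux $\pm\frac13$ around each hole, such that $d(\Phi_c^{A^*},\Z)=\frac13$ for every curve $c$ of the system.
\end{lemma}

\begin{proof}
This is clear if $n=1$. If $n\geq2$, extend the curves which are not parallel to the boundary to a decomposition of $\Omega$ into pairs of pants. Orient all curves counterclockwise. Each pair of pants has one outer curve and two inner curves.

Give the value $\frac13$ to the outer boundary of $\Omega$ and proceed inward: if the outer curve of a pair of pants has the value $t=\pm\frac13$, give both inner curves the value $-t$. Let $\Phi_i$ be the value received by the $i$-th hole, choose a point $z_i$ in that hole, and set
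$$
A^*=\sum_i\Phi_i\,d\arg(z-z_i).
$$
The flux along an outer curve is the sum of the fluxes along the two inner ones, and $-2t\equiv t$ modulo $1$. By induction from the holes outward, the flux along each curve is congruent to its value.
\end{proof}

\subsection{Proof of Theorem \ref{maximal}}\label{deduce}

Take the annuli of Lemma \ref{partition}, and let $A^*$ be given by Lemma \ref{signs} for their cores. For a closed potential $A$ put $\gamma=\min_jd(\Phi_{c_j}^A,\Z)$. Summing Lemma \ref{ring} over the annuli gives
\begin{equation}\label{hardy}
q_A(u)\geq4\pi^2\gamma^2\int_\Omega W\abs u^2.
\end{equation}

Let $(E,\nabla)$ be a flat Hermitian bundle of rank $r$. The connection $\nabla+iA$ is also flat and unitary. Since $\Pi$ induces an isomorphism of fundamental groups, $(E,\nabla+iA)$ is the pull-back of a flat bundle over $\G$. By Lemma \ref{graph}a and \eqref{pullback}, applied in local parallel trivializations, $E$ has a Lipschitz orthonormal frame $F(z):\C^r\to E_z$ with
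$$
\abs{((\nabla+iA)F)v}\leq5\pi\sqrt W\,\abs v\qquad\text{for all }v\in\C^r.
$$
For $u\in H^1(\Omega,\C^r)$ we have $\nabla(Fu)=F\,\nabla^Au+((\nabla+iA)F)u$. Hence, with $L^2$ norms,
\begin{equation}\label{frame}
\|\nabla(Fu)\|\leq\|\nabla^Au\|+5\pi\|\sqrt W u\|.
\end{equation}
If $\gamma>0$, we apply \eqref{hardy} to each component of $u$ and obtain
\begin{equation}\label{key}
\|\nabla(Fu)\|^2\leq\Big(1+\frac5{2\gamma}\Big)^2\|\nabla^Au\|^2.
\end{equation}

For $A=A^*$ the constant is $(17/2)^2<73$. Since $\abs{Fu}=\abs u$, the min-max principle gives b). Taking for $E$ the trivial line bundle with the connection of a closed potential, and $g=F$, we get a).

For c), apply \eqref{key} with $A=A^*$ to the trivial connection and add \eqref{hardy}:
$$
\int_\Omega\big(\abs{\nabla(gu)}^2+W\abs{gu}^2\big)\leq\Big(\frac{289}4+\frac9{4\pi^2}\Big)q_{A^*}(u)\leq73\,q_{A^*}(u).
$$
So $\mu_k\leq73\,\lambda_k(\Omega,A^*)$. Next, \eqref{frame} with $A=0$ and the Cauchy-Schwarz inequality give, for any closed $A'$ and a suitable $g$,
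$$
q_{A'}(gu)\leq(1+25\pi^2)\int_\Omega\big(\abs{\nabla u}^2+W\abs u^2\big).
$$
As $1+25\pi^2<248$, the proof is complete. \qed

\subsection{The partition of $\Omega$ and the proof of Lemma \ref{partition}}\label{partitionproof}

There is a conformal map, extending to a diffeomorphism of the closures, from $\Omega$ onto a domain with analytic boundary. We may therefore assume that $\bd\Omega$ is analytic. We use the following classical result (\cite{Je}; see also \cite[\S21]{St}).

\medskip

\noindent{\bf Theorem (Jenkins, Strebel).} {\it Let $c_1,\dots,c_m$ be a system. Consider the families of disjoint annuli $R_1,\dots,R_m\subset\Omega$ in which $R_j$ either has core homotopic to $c_j$ or is empty, with modulus $0$. Exactly one such family maximizes the sum of the moduli. For this family there is a quadratic differential $\varphi\,dz^2$, holomorphic on $\bar\Omega$, such that, in the metric $\abs\varphi\abs{dz}^2$:

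\parte{i} each non-empty $R_j$ is a flat cylinder of circumference $1$, whose circles are horizontal trajectories;

\parte{ii} the set $K=\bar\Omega\setminus\bigcup_jR_j$ is a finite graph containing $\bd\Omega$, whose edges are horizontal arcs;

\parte{iii} every closed curve in $\bar\Omega$ homotopic to $c_j$ has length at least $1$, whether or not $R_j$ is empty.}

\medskip

In particular $W=\abs\varphi$ on each annulus, and each end of an annulus is attached to $K$ along a closed path of length $1$. We now optimize also over the system. That in genus zero this produces a metric with no short essential curves is known from the work of Zwiebach on minimal area metrics \cite{Zw}. We need the corresponding property of the graph $\G$, and we give a full proof.

\medskip

{\bf Step 1. Some system maximizes the sum of the moduli.} By the Cauchy-Schwarz inequality, an annulus of modulus $h$ in $\Omega$ has a circle of Euclidean length at most $(\abs\Omega/h)^{1/2}$. Non-contractible curves in $\bar\Omega$ have length bounded below, and only finitely many homotopy classes contain curves shorter than a given length. So the moduli of non-contractible annuli are bounded, and for each $\epsilon>0$ only finitely many classes contain an annulus of modulus at least $\epsilon$.

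Take a maximizing sequence of systems. After passing to a subsequence the number of curves is constant, and each curve either stays in a fixed class, or belongs to classes whose largest modulus tends to zero. The curves of the first kind form a maximizing system.

We fix such a system, discard the curves whose annulus is empty, and replace the others by the cores of their annuli. This proves a). In the remaining steps, lengths refer to the metric $\abs\varphi\abs{dz}^2$.

\medskip

{\bf Step 2. The graph $K$ has girth at least $1$.} Let $\sigma$ be a cycle of $K$. If $\sigma$ bounded a disk in $\bar\Omega$, that disk would meet some $R_j$, hence contain it, and $c_j$ would be contractible. So $\sigma$ is not contractible. If it is homotopic to some $c_j$, we apply iii).

Otherwise we push $\sigma$ slightly into $\Omega$ and add it to the system, which is possible because $\sigma$ is disjoint from the cores. By Step 1, the annuli $R_1,\dots,R_m$, together with an empty annulus for $\sigma$, maximize the sum of the moduli for the enlarged system. By uniqueness they are its extremal family, so by i) the metric is unchanged. Now iii) shows again that $\sigma$ has length at least $1$.

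\medskip

{\bf Step 3. The closed annuli are embedded.} The closed path along which an end of $R_j$ is attached is not contractible, so its image contains a cycle. The path has length $1$ and the cycle has length at least $1$. Hence the path is this cycle, travelled once. The core $c_j$ separates the plane and does not meet $K$, so the two ends of $R_j$ lie in different components of $K$. For the same reason, the components of $K$ are the vertices of a tree whose edges are the annuli.

\medskip

{\bf Step 4. Collapsing the annuli.} In $\bar R_1$ collapse each segment $x={\rm const}$ to a point. This is a homotopy equivalence, since $\bar R_1$ is an embedded cylinder which is being replaced by a circle. It turns the Riemann sphere containing $\bar\Omega$ into another sphere. Its effect on $K$ is to glue two different components, by an isometry, along a cycle $C$ of length $1$.

We claim that the girth is still at least $1$. In a graph of girth at least $1$ containing $C$, an arc with both endpoints on $C$ and interior disjoint from $C$ has length at least $\frac12$. Indeed, it can be completed to a cycle by an arc of $C$ of length at most $\frac12$. A cycle of the glued graph which lies in neither of the two components contains such an arc in each of them. So it has length at least $1$.

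We repeat the operation with $R_2,\dots,R_m$. By the tree structure, each time we glue two different components. At the end $\bar\Omega$ has become a graph $\G$ of girth at least $1$, contained in a sphere. The quotient map $\Pi$ has the properties stated in b). \qed

\subsection{Proof of Lemma \ref{graph}}\label{graphproof}

We remove long edges one at a time, a device used in the coloring of planar graphs of large girth (see \cite{GGH}). The induction is on the number of edges, and $\G$ is allowed to be disconnected. If there are no edges, take any frame and $\eta_1=1$.

If $\G$ has a vertex of degree one, we delete it together with its edge and apply the induction hypothesis. We then extend the frame by parallel transport and the functions $\eta_i$ as constants.

Otherwise we suppress the vertices of degree two, keeping one on each component which is a circle. There is then an edge $e$ of length $l\geq\frac15$. This is clear if some component is a circle. If not, take a component with $E\geq1$ edges. Its degrees are at least three, so it has at most $2E/3$ vertices, and by Euler's formula more than $E/3$ faces. Some face therefore has at most five edges. Its boundary contains a cycle, which has length at least $1$, and one of these edges has length at least $\frac15$.

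Remove the interior of $e$ and apply the induction hypothesis. Parametrize $e$ by $t\in[0,l]$, and let $p,p'$ be its endpoints, which may coincide.

\parte a Let $T(t)$ be the parallel transport of $F(p)$ along $e$. Then $F(p')=T(l)e^{iH}$ for a Hermitian matrix $H$ of norm at most $\pi$. The frame $F(t)=T(t)e^{itH/l}$ extends $F$, and its covariant derivative has norm at most $\pi/l\leq5\pi$.

\parte b On $e$ we set
$$
\eta_i(t)=\eta_i(p)\cos\frac{\pi t}l\quad\text{for }t\leq\frac l2,\qquad
\eta_i(t)=\eta_i(p')\Big|\cos\frac{\pi t}l\Big|\quad\text{for }t\geq\frac l2.
$$
We add one new function, equal to $\sin(\pi t/l)$ on $e$ and to zero elsewhere. On $e$, the squares of the functions add up to $1$, and the squares of their derivatives add up to $\pi^2/l^2\leq25\pi^2$. The old functions vanish at the midpoint of $e$, so their positivity sets acquire no cycle. The positivity set of the new function is an open arc. \qed

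\section{Proof of Theorem \ref{lower}}\label{seclower}

\subsection{Cutting a function into simply connected pieces}

Let us call a function {\it simply supported} if its support in $\Omega$ is contained in a simply connected open subset of $\Omega$.

\begin{prop}\label{cut}
Let $f\in H^1(\Omega)$ be non-negative. There are countably many functions $f_l\in H^1(\Omega)$ with
$$
\sum_lf_l^2=f^2,\qquad\sum_l\int_\Omega\abs{\nabla f_l}^2\leq\int_\Omega\big(\abs{\nabla f}^2+25\pi^2Wf^2\big),
$$
each of which is the limit in $H^1$ of an increasing sequence of non-negative, simply supported functions. In particular
\begin{equation}\label{cutineq}
\Lambda(\Omega)\int_\Omega f^2\leq\int_\Omega\big(\abs{\nabla f}^2+25\pi^2Wf^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\theta_i=\eta_i\circ\Pi$, with $\eta_i$ as in Lemma \ref{graph}b. From $\sum\theta_i^2=1$ and \eqref{pullback} we get
$$
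\sum_i\abs{\nabla(\theta_if)}^2=\abs{\nabla f}^2+f^2\sum_i\abs{\nabla\theta_i}^2\leq\abs{\nabla f}^2+25\pi^2Wf^2.
$$
The functions $f_l$ are the products $1_U\theta_if$, where $U$ runs over the components of $\{\theta_i>0\}\cap\Omega$. Each is the increasing limit, as $\epsilon\downarrow0$, of the functions $1_U(\theta_i-\epsilon)_+f$, which are supported in $U$. The convergence holds in $H^1$.

The map $\Pi$ sends a loop of $U$ into a subset of $\G$ without cycles, so every loop of $U$ is contractible in $\Omega$. Adding to $U$ the interiors of all its Jordan curves, we obtain a simply connected open subset of $\Omega$ containing $U$.
\end{proof}

\subsection{End of proof of Theorem \ref{lower}}

The curves $c_j$ are the cores of Lemma \ref{partition}, and we may assume $\gamma>0$. Apply \eqref{cutineq} to $f=\abs u$. The diamagnetic inequality $\abs{\nabla\abs u}\leq\abs{\nabla^Au}$ and \eqref{hardy} give
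\begin{equation}\label{scalar}
\int_\Omega\big(\abs{\nabla f}^2+25\pi^2Wf^2\big)\leq\Big(1+\frac{25}{4\gamma^2}\Big)q_A(u).
\end{equation}
This proves the first inequality of a). The second follows from \eqref{key}, because $1+\frac5{2\gamma}\leq\frac3\gamma$. For $A^*$ we have $\gamma=\frac13$, so the constant in \eqref{scalar} is $\frac{229}4$. Together with \eqref{excision} this gives b). \qed

\subsection{Example showing the role of the flux $\frac13$}\label{example}

Join two vertices by three edges of length $\frac12$. To each of the three cycles attach a flat cylinder $(\R/\Z)\times[0,L]$ along one of its ends. The resulting surface has genus zero, three boundary curves and two cone points. It is conformally a planar domain with two holes, carrying a density.

A simply supported function vanishes somewhere on each circle of each cylinder, so $\Lambda\geq\pi^2$. On the other hand, suppose that one cylinder has flux $\Phi$. The ground state of its circles, multiplied by $\sin(\pi y/L)$, shows that
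$$
\lambda_1\leq4\pi^2d(\Phi,\Z)^2+\frac{\pi^2}{L^2}.
$$
The three fluxes add up to zero, so one of them satisfies $d(\Phi,\Z)\leq\frac13$. Hence $\sup_A\lambda_1\leq(\frac49+L^{-2})\Lambda$. If all three fluxes lie in $\frac12\Z$, then one of them is an integer, and $\lambda_1\leq L^{-2}\Lambda$.

\section{Proof of Theorem \ref{half}}\label{sechalf}

With half-integer fluxes, some annuli of the partition may be forced to have integer flux. We arrange that their outer layers are controlled by their neighbors, and we show that their deeper parts have too little Euclidean area to matter. We keep the notation of Section \ref{partitionproof}. The letter $C$ denotes absolute constants.

\subsection{The choice of the fluxes}

Let $K_0$ be a component of $K$. Each bounded face of the plane graph $K_0$ is either a hole of $\Omega$, or is bordered by the outer end of one annulus, which we call an {\it inner annulus} of $K_0$. The unbounded face is either the exterior of $\Omega$, or is bordered by the inner end of one annulus, the {\it outer annulus} of $K_0$. The flux of the outer annulus is the sum of the fluxes around the bounded faces.

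We assign values in $\{0,\frac12\}$ to the annuli and the holes, working from the outside inward. If $K_0$ contains the outer boundary of $\Omega$, its inner annuli receive $\frac12$ and the holes among its faces receive $0$. For any other component, the values of the bounded faces must add up, modulo $1$, to the value already given to the outer annulus. We proceed as follows.

\nero If one of the faces is a hole, all inner annuli receive $\frac12$, and the holes are used to adjust the sum.

\nero Otherwise we select an inner annulus of least modulus. All the others receive $\frac12$, and the selected one is used to adjust the sum.

\smallskip

Let $A$ have the assigned fluxes around the holes. By induction from the inside, the flux of every annulus is congruent to its value. Call an annulus {\it good} if this value is $\frac12$, and {\it bad} if it is $0$. Fix $u\in H^1(\Omega)$ and set $f=\abs u$, so that $\int\abs{\nabla f}^2\leq q_A(u)$.

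\begin{lemma}\label{layers}
Let $\Omega'$ be obtained from $\Omega$ by removing the part $\{y>2\}$ of each bad annulus. Then $\int_{\Omega'}Wf^2\leq Cq_A(u)$.
\end{lemma}

\begin{lemma}\label{deep}
There is a function $b\geq0$ in $H^1(\Omega)$ such that
$$
\int_\Omega\abs{\nabla b}^2+\Lambda(\Omega)\int_\Omega b^2\leq Cq_A(u),
$$
and $b(x,y)\geq\int_0^1f(s,y)\,ds$ on the part $\{y>2\}$ of each bad annulus.
\end{lemma}

These two lemmas imply the theorem. Let $v=(f-b)_+$. On $\Omega'$ we have $v\leq f$. On each circle removed from $\Omega$, the function $v$ is at most the deviation of $f$ from its mean, and Wirtinger's inequality gives $\int v^2dx\leq\frac1{4\pi^2}\int f_x^2\,dx$. Therefore
$$
\int_\Omega\big(\abs{\nabla v}^2+25\pi^2Wv^2\big)\leq Cq_A(u).
$$
By \eqref{cutineq}, $\Lambda(\Omega)\int v^2\leq Cq_A(u)$. Since $f\leq v+b$, we conclude that $\Lambda(\Omega)\int\abs u^2\leq Cq_A(u)$.

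\subsection{Proof of Lemma \ref{layers}}

The good annuli are handled by Lemma \ref{ring}. Let $R$ be a bad annulus of modulus $h$. It is an inner annulus of a component $K_0$ which has an outer annulus and has no hole among its faces.

The outer end $\sigma$ of $R$ and the boundary $\sigma'$ of the unbounded face of $K_0$ are cycles of length $1$. They are distinct, because the cores are pairwise non-homotopic. Their symmetric difference contains a cycle, so it has length at least $1$, and their common part has length at most $\frac12$. Across each of the remaining edges of $\sigma$ lies another inner annulus of $K_0$. That annulus is good and has modulus at least $h$.

Let $I\subset\R/\Z$ parametrize these edges, so that $\abs I\geq\frac12$. Put $t=\min(h,2)$ and $S=R\cap\{y<t\}$. For almost every $x\in I$, the segment $\{x\}\times(0,t)$ continues across $\sigma$ into a good annulus for a length $t$. The continuations sweep out a set $S'$ with flat coordinates $I\times(-t,0)$. Comparing $f(x,y)$ with $f(x,y-t)$ gives
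$$
\int_0^tf^2\,dy\leq2\int_{-t}^0f^2\,dy+2t^2\int_{-t}^tf_y^2\,dy\qquad\text{for almost every }x\in I.
$$
On each circle of $R$ we also have $\int_0^1f^2dx\leq C\int_If^2dx+C\int_0^1f_x^2\,dx$. Hence
$$
\int_SWf^2\leq C\int_{S'}Wf^2+C\int_{S\cup S'}\abs{\nabla f}^2.
$$
Each component of $K$ has at most one bad inner annulus, so the sets $S\cup S'$ are pairwise disjoint. We sum over the bad annuli, and apply Lemma \ref{ring} to the good annuli containing the sets $S'$. \qed

\subsection{Proof of Lemma \ref{deep}}

Only bad annuli of modulus $h>2$ are involved; we call them {\it long}. For a long annulus $R$, let $a_R(y)$ be the Euclidean area of the plane region enclosed by the circle at depth $y$, and let $L(y)$ be the Euclidean length of that circle. The Cauchy-Schwarz and isoperimetric inequalities give Carleman's classical estimate
\begin{equation}\label{carleman}
-a_R'(y)=\int_0^1\abs{\bd_xz}^2dx\geq L(y)^2\geq4\pi a_R(y).
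\end{equation}

We first bound $a_R(1)$. The function equal to $\sin(\pi y)\abs{\sin\pi(x-x_0)}$ on $R\cap\{y<1\}$, and to zero elsewhere, is a limit of simply supported functions. Its energy is $\pi^2/2$. The average over $x_0$ of its squared $L^2$ norm is at least $\frac14\big(a_R(\frac14)-a_R(\frac34)\big)$, which is at least $\frac14a_R(1)$ by \eqref{carleman}. Thus
\begin{equation}\label{size}
\Lambda(\Omega)\,a_R(1)\leq2\pi^2.
\end{equation}

Now set
$$
m(y)=\int_0^1f(x,y)\,dx,\qquad E_R=\int_R\abs{\nabla f}^2+\int_{R\cap\{y<2\}}Wf^2.
$$
By Lemma \ref{layers}, $\sum_RE_R\leq Cq_A(u)$. We have $\int_0^hm'^2+\int_0^2m^2\leq E_R$, and therefore $m(y)^2\leq CyE_R$ for $y\geq1$.

Define $b_R=\min\{1,(y-1)_+\}\,m(y)$ on $R$. Extend it by the constant $m(h)$ to the part of $\Omega$ surrounded by $R$, and by zero elsewhere. Let $b=\sum_Rb_R$, where the sum is over the long annuli. Then $b\geq m(y)$ on $R\cap\{y>2\}$. The gradients of the $b_R$ live on disjoint sets, so
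$$
\int_\Omega\abs{\nabla b}^2\leq C\sum_RE_R\leq Cq_A(u).
$$

It remains to estimate $\int b^2$. Let $d_R(z)$ be the number of long annuli surrounded by $R$ whose circle $y=1$ encloses $z$. For fixed $z$, the annuli with $b_R(z)\neq0$ are nested, so their numbers $d_R(z)$ are distinct. By the Cauchy-Schwarz inequality,
$$
b^2\leq2\sum_R2^{d_R}b_R^2.
$$
On $R$ itself $d_R=0$. By \eqref{carleman}, passing from the outer end of a long annulus to its circle $y=1$ divides the enclosed area by at least $e^{4\pi}$. By induction, the set $\{d_R\geq k\}$ has area at most $e^{-4\pi k}a_R(h)$ for every $k\geq1$. Using \eqref{carleman} once more, we find
$$
\int_\Omega2^{d_R}b_R^2\leq CE_R\Big(\int_1^hy\,\abs{a_R'(y)}\,dy+h\,a_R(h)\sum_{k\geq0}2^ke^{-4\pi k}\Big)\leq CE_R\,a_R(1).
$$
We sum over $R$ and use \eqref{size} to get $\Lambda(\Omega)\int b^2\leq Cq_A(u)$. \qed

\section{Proof of Theorem \ref{general}}\label{secgeneral}

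\parte a For large $j$, let $\Omega_j$ be $\Omega$ minus the closed disks of radius $1/j$ centered at the poles. In Lemma \ref{signs}, take as points $z_i$ the poles and one fixed point in each hole of $\Omega$. There are finitely many choices of signs, so one potential $A^*$ occurs for infinitely many $j$.

A finite-dimensional space of functions vanishing near $\mathcal P$ is supported in $\Omega_j$ for some such $j$. The maps $u\mapsto gu$ of Theorem \ref{maximal} and $\abs u\mapsto f_l$ of Proposition \ref{cut} do not enlarge supports. Moreover, a simply connected subset of $\Omega_j$ is a simply connected subset of $\Omega\setminus\mathcal P$. So the proofs of \eqref{domination} and \eqref{twosided} apply.

\parte b Exhaust $\Omega$ by smooth bounded domains $\Omega_1\Subset\Omega_2\Subset\dots$. Let $A_j^*$ be the potential constructed on $\Omega_j$, with $A_j^*=0$ if $\Omega_j$ is simply connected. For fixed $i$, the fluxes of $A_j^*$ on $\Omega_i$, taken modulo $1$, range over a finite set. Along a diagonal subsequence they are eventually constant for every $i$, and they define a homomorphism $H_1(\Omega,\Z)\to\frac13\Z/\Z$. The group $H_1(\Omega,\Z)$ is free abelian, so this homomorphism lifts to $\frac13\Z$. By de Rham's theorem, the lift is the flux of a smooth closed form $A^*$.

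A finite-dimensional subspace of $C_c^\infty(\Omega)$ is supported in some $\Omega_i$. There $A^*$ is gauge equivalent to $A_j^*$ for some $j\geq i$. Theorem \ref{maximal}a on $\Omega_j$ then gives $\lambda_k^D(\Omega,A)\leq73\,\lambda_k^D(\Omega,A^*)$.

Similarly, for $u\in C_c^\infty(\Omega)$, Proposition \ref{cut} and \eqref{scalar} give
$$
\abs u^2=\sum_lf_l^2,\qquad\sum_l\int\abs{\nabla f_l}^2\leq\frac{229}4\int_\Omega\abs{\nabla^{A^*}u}^2.
$$
Each $f_l$ is an increasing limit in $H^1$ of functions $\phi$ with compact support in a simply connected domain $D\subset\Omega$. For such functions the inequalities of Ancona \cite{An} and Makai \cite{Ma} state that
$$
\int_D\abs{\nabla\phi}^2\geq\frac1{16}\int_D\frac{\phi^2}{d(\cdot,\bd D)^2},\qquad
\int_D\abs{\nabla\phi}^2\geq\frac1{4r_D^2}\int_D\phi^2,
$$
where $r_D$ is the inradius of $D$. We have $d(\cdot,\bd D)\leq d(\cdot,\bd\Omega)$ on $D$, and $r_D\leq r$. Summing over $l$ gives \eqref{ancona} and the lower bound in \eqref{inradius}. The upper bound follows by testing on disks contained in $\Omega$, where every closed form is exact. \qed

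\end{document}
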